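\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EX}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\newcommand{\dist}{\mathtt{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Proof of the Directed Isoperimetric Inequality\\ for Real-Valued Functions}
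\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the robust directed isoperimetric inequality of Black, Kalemaj, and Raskhodnikova (ICALP 2023) for functions $f\colon\{0,1\}^d\to\RR$. Their proof decomposes $f$ into Boolean functions by merging and rearranging the pairs of an extremal matching. It then invokes the Boolean inequality of Khot, Minzer, and Safra (SICOMP 2018), as strengthened by Pallavoor, Raskhodnikova, and Waingarten. We read the decomposition off the level sets of a monotone function closest to $f$ in $\ell_1$ distance. This takes half a page and uses no matchings.

We also prove the Boolean inequality from scratch. We store the coloring of the violated edges in the magnitudes of a real-valued function and sort that function. One rearrangement inequality for four numbers then replaces the splitting and recoloring arguments of earlier proofs. The result holds with the explicit constant $1/22$.
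\end{abstract}

\section{Introduction}\label{sec:intro}

We revisit the directed isoperimetric inequality for real-valued functions on the hypercube $\{0,1\}^d$. An inequality of this kind says that a function that is far from monotone decreases along many edges, and that these edges are well spread. Following Chakrabarty and Seshadhri~\cite{CS16}, Khot, Minzer, and Safra~\cite{KMS18} proved a directed version of Talagrand's inequality~\cite{Tal93} for Boolean functions. Pallavoor, Raskhodnikova, and Waingarten~\cite{PRW22} removed a logarithmic loss from it. Black, Kalemaj, and Raskhodnikova~\cite{BKR} extended it to all real-valued functions and used the extension to test monotonicity and to approximate the distance to monotonicity.

Our contribution is a simpler proof of the theorem of~\cite{BKR}. Sections~\ref{sec:real} and~\ref{sec:decomposition}, about one page in total, replace the whole of their proof and rely on the same Boolean inequality that they cite. Section~\ref{sec:boolean} gives a short proof of that inequality too, so that no isoperimetric theorem, directed or undirected, is assumed.

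\subsection{The Inequalities and Our Proof}\label{sec:statements}

An \emph{$i$-edge} of the hypercube is a pair $(x,y)$ of points that agree outside coordinate $i\in[d]=\{1,\dots,d\}$ and have $x_i=0$, $y_i=1$. A function $f\colon\{0,1\}^d\to\RR$ \emph{violates} the edge $(x,y)$ if $f(x)>f(y)$. We write $\cS_f^-$ for the set of such edges and call $f$ \emph{monotone} if there are none. Let $\dist(f,g)$ be the fraction of points where $f$ and $g$ differ, and let $\eps(f)$ be the least value of $\dist(f,g)$ for a monotone real-valued $g$. When $f$ is Boolean, rounding shows that $g$ can be taken to be Boolean. Finally, $I_f^-(x)$ counts the violated edges that leave $x$. Random variables are in boldface and are uniform unless stated otherwise.

\begin{theorem}[Isoperimetric Inequality]\label{thm:plain}
Every $f\colon\{0,1\}^d\to\RR$ satisfies
\[
\EX_{\bx}\Big[\sqrt{I_f^-(\bx)}\Big]\ \ge\ \frac{\eps(f)}{22}.
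\]
\end{theorem}

In the robust version, each violated edge is colored red or blue. A red edge is \emph{charged} to its lower endpoint and a blue edge to its upper endpoint. Let $I_{f,\red}^-(x)$ and $I_{f,\blue}^-(x)$ count the red and the blue edges charged to $x$, and let $N_f(x)$ be the sum of the two counts.

\begin{theorem}[Robust Isoperimetric Inequality]\label{thm:robust}
For every $f\colon\{0,1\}^d\to\RR$ and every red-blue coloring of $\cS_f^-$,
\[
\EX_{\bx}\Big[\sqrt{I_{f,\red}^-(\bx)}\Big]+\EX_{\by}\Big[\sqrt{I_{f,\blue}^-(\by)}\Big]\ \ge\ \frac{\eps(f)}{22}.
\]
\end{theorem}

These are Theorems 1.1 and 1.2 of~\cite{BKR}, where the constant is left unspecified. The first is the all-red case of the second. As in~\cite{BKR}, the second follows from a decomposition theorem and the Boolean case; the deduction is in Section~\ref{sec:real}.

\paragraph{Boolean decomposition.}
The definitions of $\cS_f^-$ and $\eps(f)$ make sense on any finite directed acyclic graph (DAG). The following is Theorem 1.3 of~\cite{BKR}.

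\begin{theorem}[Boolean Decomposition]\label{thm:decomposition}
For every DAG $\cG$ and every $f\colon V(\cG)\to\RR$, there is a finite family of functions $f_t\colon V(\cG)\to\{0,1\}$ and pairwise vertex-disjoint induced subgraphs $\cH_t$ of $\cG$ such that
\begin{enumerate}
\item $\sum_t\eps(f_t)\ge\eps(f)/2$;
\item $\cS_{f_t}^-\subseteq\cS_f^-\cap E(\cH_t)$ for every $t$.
\end{enumerate}
\end{theorem}

Although $\eps(f)$ is a Hamming distance, our proof (Section~\ref{sec:decomposition}) starts from a monotone $g$ that is closest to $f$ in $\ell_1$ distance. The subgraph $\cH_t$ is the level set $\{g=t\}$, and on it $f_t$ is $f$ thresholded at $t$. If $f_t$ were cheap to repair, then raising $g$ on part of this level set would bring it closer to $f$.

\paragraph{The Boolean case.}
In Section~\ref{sec:boolean}, we prove the inequality of~\cite{KMS18,PRW22} in the following form.

\begin{theorem}[Robust Boolean Inequality]\label{thm:boolean}
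For every $f\colon\{0,1\}^d\to\{0,1\}$ and every red-blue coloring of $\cS_f^-$,
\[
\EX_{\bx}\Big[\sqrt{N_f(\bx)}\Big]\ \ge\ \frac{\eps(f)}{11}.
\]
\end{theorem}

The known proofs modify $f$ one coordinate at a time. Their hardest step is to update the coloring so that the left-hand side does not grow. We discard the coloring at the outset and work with a function $u$ whose sign records $f$ and whose magnitude is essentially $1/\sqrt{N_f}$. Sorting $u$ moves the charges automatically.

\subsection{Prior Proofs and Borrowed Ideas}

The proof of Theorem~\ref{thm:decomposition} in~\cite{BKR} chooses a matching of violated pairs that has maximum weight and, subject to that, minimum size. It bounds the size of the matching using the vertex cover characterization of $\eps(f)$~\cite{FLNRRS02}, merges pairs until their ``sweeping graphs'' are disjoint, proves a rematching property by induction over the merges, and thresholds $f$ at a value that varies from vertex to vertex. We need none of these steps. The two proofs are related by duality, since the maximum weight of such a matching equals the $\ell_1$ distance to monotonicity (see~\cite{BRY14}), but we do not use this fact. Perturbing an optimal monotone fit on part of a level set is a classical device in isotonic regression~\cite{RWD88}. We are not aware of an earlier use of it for Theorem~\ref{thm:decomposition}.

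For Theorem~\ref{thm:boolean}, Khot et al.~\cite{KMS18} use a split operator, which doubles the dimension, and a case analysis of its effect on colored edges. Black, Chakrabarty, and Seshadhri~\cite{BCS23}, who treat hypergrids, use majorization and recoloring instead. Both proofs then apply a robust undirected Talagrand inequality. A different route, conditional on a conjecture about flows, is proposed in~\cite{CS24}.

Section~\ref{sec:boolean} keeps the outline of~\cite{KMS18,BCS23}. The sorting operators are from~\cite{GGLRS00,DGLRRS99}. Viewing the sorted value at a point as a function of the set of sorted coordinates is the ``tracker function'' idea of~\cite{BCS23}. Repeatedly halving a random set of coordinates is due to~\cite{KMS18}, and summing the resulting errors as a geometric series is due to~\cite{PRW22}. Our rearrangement step is an instance of Lorentz's inequality~\cite{Lor53}. Lemma~\ref{lem:undirected} adapts the standard semigroup argument for the $L_1$ Poincar\'e and Enflo inequalities; see~\cite{ILHV18,IHV20}. The new ingredient is the function $u$, together with the cost in Definition~\ref{def:cost}.

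\section{From Boolean to Real-Valued Functions: Proof of Theorem~\ref{thm:robust}}\label{sec:real}

In this section, we combine Theorems~\ref{thm:decomposition} and~\ref{thm:boolean}. Fix $f$ and a coloring of $\cS_f^-$, and take the functions $f_t$ from Theorem~\ref{thm:decomposition}. Each set $\cS_{f_t}^-\subseteq\cS_f^-$ inherits the coloring. Then
\[
\EX_{\bx}\Big[\sqrt{I_{f,\red}^-(\bx)}+\sqrt{I_{f,\blue}^-(\bx)}\Big]
\ \ge\ \EX_{\bx}\Big[\sqrt{N_f(\bx)}\Big]
\ \ge\ \sum_t\EX_{\bx}\Big[\sqrt{N_{f_t}(\bx)}\Big]
\ \ge\ \sum_t\frac{\eps(f_t)}{11}
\ \ge\ \frac{\eps(f)}{22}.
\]
The first step is subadditivity of the square root. The second holds because $N_{f_t}\le N_f$ and the functions $N_{f_t}$ are supported on the disjoint sets $V(\cH_t)$. The last two are Theorem~\ref{thm:boolean} and item~1 of Theorem~\ref{thm:decomposition}. \qed

\section{Decomposition by Level Sets: Proof of Theorem~\ref{thm:decomposition}}\label{sec:decomposition}

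In this section, we construct the functions $f_t$ and check their two properties. Write $V=V(\cG)$. Composing $f$ with an increasing bijection of $\RR$ changes neither $\cS_f^-$ nor $\eps(f)$, so we may assume that $f$ is integer-valued. Choose a monotone $g\colon V\to\ZZ$ that minimizes
\[
\sum_{x\in V}|f(x)-g(x)|.
\]
Since $g$ is monotone, it differs from $f$ on at least $\eps(f)|V|$ points. We may assume that $f>g$ on at least half of them. (Otherwise, run the argument for $-f$ and $-g$ with all edges reversed, and replace each resulting $f_t$ by $1-f_t$.) For each value $t$ of $g$, let $\cH_t$ be the subgraph induced by $\{x: g(x)=t\}$, and set
\[
A_t=\{x: g(x)=t<f(x)\},\qquad
f_t(x)=\begin{cases}1&\text{if $g(x)>t$ or $x\in A_t$,}\\ 0&\text{otherwise.}\end{cases}
\]

We first prove item~1. Since $\sum_t|A_t|\ge\eps(f)|V|/2$, it suffices to show that every monotone $m\colon V\to\{0,1\}$ differs from $f_t$ on at least $|A_t|$ points. Let
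\[
U=\{x: g(x)=t\text{ and }m(x)=1\}.
\]
The function $g+\one_U$ is monotone. Indeed, on an edge $(x,y)$, either $g(x)+1\le g(y)$, or $g(x)=g(y)$ and then $x\in U$ implies $y\in U$. Passing from $g$ to $g+\one_U$ lowers $|f-g|$ by $1$ on $U\cap A_t$ and raises it by $1$ on $U\setminus A_t$. By the choice of $g$, we get $|U\setminus A_t|\ge|U\cap A_t|$. Hence the number of vertices of $\cH_t$ where $m$ and $f_t$ differ is
\[
|A_t\setminus U|+|U\setminus A_t|\ \ge\ |A_t\setminus U|+|U\cap A_t|\ =\ |A_t|.
\]

For item~2, let $(x,y)$ be an edge with $f_t(x)=1$ and $f_t(y)=0$. Then $g(x)\ge t\ge g(y)$, and monotonicity of $g$ forces $g(x)=g(y)=t$. So the edge lies in $\cH_t$, and $f(x)>t\ge f(y)$. \qed

\section{The Boolean Inequality: Proof of Theorem~\ref{thm:boolean}}\label{sec:boolean}

In this section, we prove the Boolean case. Section~\ref{sec:weights} reduces it to Lemma~\ref{lem:weighted}, which involves no coloring. Sections~\ref{sec:sorting} and~\ref{sec:undirected} supply two tools, and Section~\ref{sec:together} uses them to prove that lemma.

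\subsection{Replacing the Coloring by Weights}\label{sec:weights}

\begin{definition}[Costs]\label{def:cost}
For $a,b\in\RR$, let $c(a,b)=\min(|a|,|b|)$ if $a>0>b$, and $c(a,b)=0$ otherwise. For $u,v\colon\{0,1\}^d\to\RR\setminus\{0\}$ and $i\in[d]$, let
\[
\alpha(u)=\EX_{\bx}\Big[\frac1{|u(\bx)|}\Big],\qquad
\beta_i(u)=\frac1{2^d}\sum_{i\text{-edges }(x,y)}c(u(x),u(y)),\qquad
\rho(u,v)=\EX_{\bx}\big[c(u(\bx),v(\bx))\big].
\]
\end{definition}

\begin{lemma}[Weighted Inequality]\label{lem:weighted}
Every $u\colon\{0,1\}^d\to\RR\setminus\{0\}$ satisfies
$\eps(\sgn u)\le 11\sqrt{\alpha(u)\sum_{i=1}^d\beta_i(u)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
Let $T=\EX_{\bx}\big[\sqrt{N_f(\bx)}\big]$. For $\delta>0$, define
\[
u(x)=\frac{2f(x)-1}{\sqrt{N_f(x)}+\delta}.
\]
Then $\eps(\sgn u)=\eps(f)$ and $\alpha(u)=T+\delta$. Only the edges violated by $f$ have nonzero cost, and an edge charged to $x$ costs at most $|u(x)|$. Thus $\sum_i\beta_i(u)\le\EX_{\bx}[N_f(\bx)|u(\bx)|]\le T$. Apply Lemma~\ref{lem:weighted} and let $\delta\to0$.
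\end{proof}

\subsection{Sorting Operators and Their Properties}\label{sec:sorting}

The function $\sigma_iu$ is obtained from $u$ by swapping the two values on every violated $i$-edge. Given an ordering of $[d]$ and a set $R\subseteq[d]$, the operator $\sigma_R$ applies $\sigma_i$ for all $i\in R$, in that order. Sorting permutes the values of $u$, so it preserves $\alpha(u)$. It also commutes with taking signs.

\begin{claim}[Properties of Sorting]\label{clm:sorting}
For all $u,v\colon\{0,1\}^d\to\RR\setminus\{0\}$ and $i,j\in[d]$:
\begin{enumerate}
\item $\rho(\sigma_ju,\sigma_jv)\le\rho(u,v)$;
\item $\beta_i(\sigma_iu)=0$ and $\beta_i(\sigma_ju)\le\beta_i(u)$;
\item $\rho(u,\sigma_iu)=\rho(\sigma_iu,u)=\beta_i(u)$.
\end{enumerate}
\end{claim}

\begin{proof}
We have $c(a,b)=\int_0^\infty\one[a>t]\,\one[b<-t]\,dt$. So for $a\le a'$ and $b\le b'$,
\[
c(a,b')+c(a',b)-c(a,b)-c(a',b')=\int_0^\infty\one[a\le t<a']\,\one[b<-t\le b']\,dt\ \ge\ 0.
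\]
That is, on each $j$-edge it is cheapest to pair the smaller value of $u$ with the smaller value of $v$. Sorting does exactly this, which proves item~1.

In item~2, the case $j=i$ is clear. For $j\ne i$, let $u^b(x)$ be the value of $u$ at $x$ with coordinate $i$ reset to $b$. Then $\beta_i(u)=\rho(u^0,u^1)/2$ and $(\sigma_ju)^b=\sigma_j(u^b)$, so item~1 applies.

For item~3, consider an $i$-edge with value $a$ below and $b$ above. If $a\le b$, it contributes nothing to any of the three quantities. If $a>b$, then $c(b,a)=0$, and the edge contributes $c(a,b)/2^d$ to each.
\end{proof}

For functions $h,h'$ with values in $\{-1,1\}$, we have $\dist(h,h')=\rho(h,h')+\rho(h',h)$, and $2^d\beta_i(h)$ is the number of violated $i$-edges. So Claim~\ref{clm:sorting} includes the familiar facts that
\begin{equation}\label{eq:familiar}
\dist(\sigma_Rh,\sigma_Rh')\le\dist(h,h')
\qquad\text{and}\qquad
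\sigma_Rh\text{ violates no $i$-edge with }i\in R.
\end{equation}
In particular, $\sigma_R\sigma_Rh=\sigma_Rh$, and $\sigma_{[d]}h$ is monotone.

\subsection{An Undirected Inequality}\label{sec:undirected}

For $z\in\{-1,1\}^n$, let $z^{(i)}$ denote $z$ with coordinate $i$ negated.

\begin{lemma}[Antipodal Inequality]\label{lem:undirected}
For every $v\colon\{-1,1\}^n\to\RR\setminus\{0\}$, with $s=\sgn v$,
\[
\Pr_{\bz}[s(\bz)\ne s(-\bz)]\ \le\ \pi\,\sqrt{\EX_{\bz}\Big[\frac1{|v(\bz)|}\Big]\cdot\sum_{i=1}^n\EX_{\bz}\big[c(v(\bz),v(\bz^{(i)}))\big]}.
\]
\end{lemma}

\begin{proof}
Extend $s$ to a multilinear polynomial on $\RR^n$, and let $w(z)=\int_{-1}^1(\nabla s)(tz)\,dt$. Then $w_i(z)$ does not depend on $z_i$, and
\begin{equation}\label{eq:ftc}
s(z)-s(-z)=\sum_iz_iw_i(z).
\end{equation}
To bound $w$, fix $z\in\{-1,1\}^n$ and $|t|<1$, and let $\by\in\{-1,1\}^n$ have independent coordinates with $\EX[\by]=tz$. The variables $(\by_i-tz_i)/\sqrt{1-t^2}$ are orthonormal. By multilinearity, their inner products with $s(\by)$ are $\sqrt{1-t^2}\,(\partial_is)(tz)$. Since $s(\by)^2=1$, Bessel's inequality gives $\|(\nabla s)(tz)\|_2\le1/\sqrt{1-t^2}$. Integrating over $t$ yields $\|w(z)\|_2\le\pi$.

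Let $P=\Pr[s(\bz)\ne s(-\bz)]$, let $c_i(z)=c(v(z),v(z^{(i)}))$, and let $B_i=\{z: v(z)>0>v(z^{(i)})\}$. Multiply \eqref{eq:ftc} by $s(z)/2$ and average over $z$. The left side becomes $P$. On the right, the $i$th terms for $z$ and $z^{(i)}$ cancel if $s(z)=s(z^{(i)})$ and are equal otherwise. Therefore, by Cauchy--Schwarz,
\[
P^2=\Big(\frac1{2^n}\sum_i\sum_{z\in B_i}z_iw_i(z)\Big)^2
\le\Big(\frac1{2^n}\sum_i\sum_{z\in B_i}\frac{w_i(z)^2}{c_i(z)}\Big)\cdot\sum_i\EX_{\bz}[c_i(\bz)].
\]
For $z\in B_i$, we have $1/c_i(z)\le1/|v(z)|+1/|v(z^{(i)})|$ and $w_i(z)=w_i(z^{(i)})$. For fixed $i$, the pairs $\{z,z^{(i)}\}$ with $z\in B_i$ are disjoint. So the first factor is at most $\EX[\|w(\bz)\|_2^2/|v(\bz)|]\le\pi^2\EX[1/|v(\bz)|]$.
\end{proof}

\subsection{Combining the Tools: Proof of Lemma~\ref{lem:weighted}}\label{sec:together}

Fix $u$, and write $h=\sgn u$, $\alpha=\alpha(u)$, $\beta_i=\beta_i(u)$, and $\beta=\sum_i\beta_i$. We first show that sorting along the two halves of a random partition gives similar results.

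\begin{claim}[Complementary Sorts]\label{clm:halves}
Fix an ordering of $[d]$ and a set $J\subseteq[d]$. For a uniformly random $\bR\subseteq J$,
\[
\EX_{\bR}\big[\dist(\sigma_{\bR}h,\sigma_{J\setminus\bR}h)\big]\ \le\ \pi\sqrt{\alpha\sum_{i\in J}\beta_i}.
\]
\end{claim}

\begin{proof}
Identify the subsets of $J$ with $\{-1,1\}^J$, so that complementation is negation. For each $x$, apply Lemma~\ref{lem:undirected} to the function $R\mapsto(\sigma_Ru)(x)$, whose sign is $(\sigma_Rh)(x)$. Averaging over $x$ and using Cauchy--Schwarz bounds the left side of the claim by
\[
\pi\sqrt{\EX_{\bR}[\alpha(\sigma_{\bR}u)]\cdot\sum_{i\in J}\EX_{\bR}\big[\rho(\sigma_{\bR}u,\sigma_{\bR\triangle\{i\}}u)\big]}.
\]
The first factor under the root equals $\alpha$. For the second, fix $R$ and $i$, and let $u'$ be $u$ sorted along the elements of $R$ that precede $i$. The functions $\sigma_Ru$ and $\sigma_{R\triangle\{i\}}u$ arise from $u'$ and $\sigma_iu'$, in one order or the other, by the same sequence of further sorts. Items 1, 3, and 2 of Claim~\ref{clm:sorting} give
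\[
\rho(\sigma_Ru,\sigma_{R\triangle\{i\}}u)\le\beta_i(u')\le\beta_i.\qedhere
\]
\end{proof}

Now order $[d]$ uniformly at random. Independently, let $\bJ$ contain each coordinate independently with probability $p$, and define
\[
D(p)=\EX\big[\dist(h,\sigma_{\bJ}h)\big].
\]
Then $D(1)\ge\eps(h)$ because $\sigma_{[d]}h$ is monotone, and $D(p)\le\Pr[\bJ\ne\emptyset]\to0$ as $p\to0$. Let $\bR$ be a uniformly random subset of $\bJ$, and let $\bQ=\bJ\setminus\bR$. We have
\begin{align}
D(p)&=\EX\big[\dist(h,\sigma_{\bQ}\sigma_{\bR}h)\big]\label{eq:a}\\
&\le\EX\big[\dist(h,\sigma_{\bQ}h)\big]+\EX\big[\dist(\sigma_{\bQ}\sigma_{\bQ}h,\sigma_{\bQ}\sigma_{\bR}h)\big]\label{eq:b}\\
&\le D(p/2)+\EX\big[\dist(\sigma_{\bQ}h,\sigma_{\bR}h)\big]\label{eq:c}\\
&\le D(p/2)+\pi\sqrt{p\,\alpha\beta}.\label{eq:d}
\end{align}
For \eqref{eq:a}, condition on $\bJ$. Listing $\bR$ and then $\bQ$, each in the random order, gives a uniformly random ordering of $\bJ$, since its distribution is invariant under relabeling the elements of $\bJ$. Step \eqref{eq:b} is the triangle inequality together with $\sigma_{\bQ}h=\sigma_{\bQ}\sigma_{\bQ}h$. Step \eqref{eq:c} uses \eqref{eq:familiar} and the fact that $\bQ$ is independent of the ordering and contains each coordinate independently with probability $p/2$. Step \eqref{eq:d} follows from Claim~\ref{clm:halves} and Jensen's inequality, as $\EX[\sum_{i\in\bJ}\beta_i]=p\beta$.

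Summing over $p=1,\frac12,\frac14,\dots$, we conclude that
\[
\eps(h)\le D(1)\le\pi\sqrt{\alpha\beta}\,\sum_{k\ge0}2^{-k/2}=(2+\sqrt2)\,\pi\sqrt{\alpha\beta}\le11\sqrt{\alpha\beta}.
\]
This proves Lemma~\ref{lem:weighted}, and with it Theorems~\ref{thm:boolean}, \ref{thm:robust}, and~\ref{thm:plain}. \qed

\begin{thebibliography}{DGLRRS99}

\bibitem[BCS23]{BCS23}
H.~Black, D.~Chakrabarty, and C.~Seshadhri.
Directed isoperimetric theorems for Boolean functions on the hypergrid and an $\widetilde O(n\sqrt d)$ monotonicity tester.
In \emph{STOC}, 2023. arXiv:2211.05281.

\bibitem[BKR23]{BKR}
H.~Black, I.~Kalemaj, and S.~Raskhodnikova.
Isoperimetric inequalities for real-valued functions with applications to monotonicity testing.
In \emph{ICALP}, 2023. Theorem numbers refer to arXiv:2011.09441 (November 2020).

\bibitem[BRY14]{BRY14}
P.~Berman, S.~Raskhodnikova, and G.~Yaroslavtsev.
$L_p$-testing. In \emph{STOC}, 2014.

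\bibitem[CS16]{CS16}
D.~Chakrabarty and C.~Seshadhri.
An $o(n)$ monotonicity tester for Boolean functions over the hypercube.
\emph{SIAM J. Comput.}, 45(2), 2016.

\bibitem[CS24]{CS24}
D.~Chakrabarty and C.~Seshadhri.
Directed hypercube routing, a generalized Lehman-Ron theorem, and monotonicity testing.
arXiv:2409.02206, 2024.

\bibitem[DGLRRS99]{DGLRRS99}
Y.~Dodis, O.~Goldreich, E.~Lehman, S.~Raskhodnikova, D.~Ron, and A.~Samorodnitsky.
Improved testing algorithms for monotonicity. In \emph{RANDOM}, 1999.

\bibitem[FLNRRS02]{FLNRRS02}
E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky.
Monotonicity testing over general poset domains. In \emph{STOC}, 2002.

\bibitem[GGLRS00]{GGLRS00}
O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron, and A.~Samorodnitsky.
Testing monotonicity. \emph{Combinatorica}, 20(3):301--337, 2000.

\bibitem[IHV20]{IHV20}
P.~Ivanisvili, R.~van Handel, and A.~Volberg.
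Rademacher type and Enflo type coincide. \emph{Ann. of Math.}, 192(2), 2020.

\bibitem[ILHV18]{ILHV18}
P.~Ivanisvili, D.~Li, R.~van Handel, and A.~Volberg.
Improving constant in end-point Poincar\'e inequality on Hamming cube.
arXiv:1811.05584, 2018.

\bibitem[KMS18]{KMS18}
S.~Khot, D.~Minzer, and M.~Safra.
On monotonicity testing and Boolean isoperimetric-type theorems.
\emph{SIAM J. Comput.}, 47(6):2238--2276, 2018.

\bibitem[Lor53]{Lor53}
G.~G. Lorentz.
An inequality for rearrangements. \emph{Amer. Math. Monthly}, 60, 1953.

\bibitem[PRW22]{PRW22}
R.~K.~S. Pallavoor, S.~Raskhodnikova, and E.~Waingarten.
Approximating the distance to monotonicity of Boolean functions.
\emph{Random Structures \& Algorithms}, 2022. arXiv:1911.06924.

\bibitem[RWD88]{RWD88}
T.~Robertson, F.~T. Wright, and R.~L. Dykstra.
\emph{Order Restricted Statistical Inference}. Wiley, 1988.

\bibitem[Tal93]{Tal93}
M.~Talagrand.
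Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem.
\emph{Geom. Funct. Anal.}, 3:295--314, 1993.

\end{thebibliography}

\end{document}
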